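\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\calf}{\mathcal F}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\hn}[2]{\|#1\|_{\mathbb H^{#2}}}

\title{Ergodic BSDEs in Banach Spaces with Degenerate Noise\\ and Non-Contractive Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness of the Markovian solution of an ergodic BSDE for a class of Banach valued state equations that need be neither contractive nor strongly Feller. The driver is Lipschitz in $z$, with no convexity or smallness condition. We also show that the finite horizon BSDEs converge to the ergodic one, exponentially fast if the driver is smooth in $z$. The results contain the existence theorem of Fuhrman, Hu and Tessitore, and add uniqueness and convergence to it under the same assumptions. They solve the ergodic control problem for the Allen--Cahn equation with noise and control on an arbitrary subinterval, and for the two-dimensional Navier--Stokes equation with noise and control on four Fourier modes.
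\end{abstract}

\section{Introduction}

This paper concerns the ergodic backward stochastic differential equation (EBSDE)
\begin{equation}\label{EBSDE}
Y^x_t=Y^x_T+\int_t^T[\psi(X^x_s,Z^x_s)-\lambda]\,ds-\int_t^TZ^x_s\,dW_s,\qquad 0\le t\le T<\infty .
\end{equation}
The unknowns are the processes $Y^x,Z^x$ and the number $\lambda$. The noise $W$ is a cylindrical Wiener process in a Hilbert space $\Xi$, and $X^x$ solves, in a Banach space $E$,
\begin{equation}\label{sde}
dX_t=(AX_t+F(X_t))\,dt+G\,dW_t,\qquad X_0=x .
\end{equation}
A solution is called Markovian if $Y^x=v(X^x)$ and $Z^x=\zeta(X^x)$, with $(v,\zeta,\lambda)$ independent of $x$. When $\psi$ is the Hamiltonian of a control problem, $\lambda$ is the least long run average cost and $\zeta$ gives the optimal feedback.

\medskip

EBSDEs were introduced by Fuhrman, Hu and Tessitore \cite{FHT}; an earlier analytic treatment of ergodic control in Hilbert spaces is \cite{GM}. The main result of \cite{FHT}, Theorem 4.4, gives a Markovian solution when $A+F$ is strictly dissipative, $\psi$ is Lipschitz and $\psi(\cdot,0)$ is bounded. The noise may be degenerate, but any two trajectories must approach each other exponentially fast. Uniqueness of $v$ is proved there for control Hamiltonians, when $E$ is a Hilbert space, $F$ is bounded and the linear equation is strongly Feller.

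Later work has followed two lines. The first trades contraction for non-degeneracy. Debussche, Hu and Tessitore \cite{DHT} treat bounded Lipschitz $F$ and invertible $G$, and Hu, Madec and Richou \cite{HMR} prove exponential convergence of the finite horizon equations in that setting; see \cite{HL} for non-degenerate multiplicative noise in finite dimensions. The second line allows degenerate noise and keeps contraction, pathwise or in mean. It includes \cite{CGT}, \cite{GT} and the recent path-dependent theory of Lin, Lise and Touzi \cite{LLT}.

We know of no result on infinite dimensional EBSDEs for equations with unstable directions on which the noise does not act directly. For the \emph{uncontrolled} process, exponential mixing is known in several such cases. See Hairer and Mattingly \cite{HM06,HM08} for the Navier--Stokes equation, Liu, Xiang and Zhang \cite{LXZ} for the Allen--Cahn equation with localized noise, and the general criterion of Liu and Lu \cite{LL}. Nersesyan, Peng and Xu \cite{NPX} treat Feynman--Kac semigroups of the degenerate Navier--Stokes equation, which correspond to the special driver $l(x)+|z|^2/2$. All these results concern linear semigroups. A general driver leads to a change of drift that is only known to be bounded and adapted, so the Girsanov density cannot be differentiated in a Malliavin integration by parts. Nor is mixing enough for (\ref{EBSDE}) to have a Markovian solution (Remark \ref{counter}).

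\medskip

Our aim is to treat such equations. Besides moment bounds, we assume either contraction, or that some point is accessible and that the transition semigroup of (\ref{sde}) satisfies
\begin{equation}\label{intro-grad}
|P_tg(x)-P_tg(y)|\le\big(\delta\Lip(g)+C_{t,R,\delta}\|g\|_\infty\big)|x-y|,\qquad |x|,|y|\le R,
\end{equation}
for all small $t,\delta>0$. No information on $C_{t,R,\delta}$ is needed. For this reason (\ref{intro-grad}) follows from compactness and approximate null controllability of the linearized equation. The driver is Lipschitz in $z$, and its Lipschitz constant in $x$ may grow polynomially in $x$ and linearly in $z$. We prove the following.

\begin{itemize}
\item The EBSDE has a Markovian solution with $v$ locally Lipschitz (Theorem \ref{existence}). The number $\lambda$ is unique, and $v$ is unique up to a constant (Theorem \ref{uniqueness}).
\item If $S_Tg(x)$ is the initial value of the BSDE with horizon $T$ and terminal datum $g(X^x_T)$, then
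\[
S_Tg(x)-\lambda T-v(x)\longrightarrow c(g)\qquad(T\to\infty).
\]
The rate is exponential if $\nabla_z\psi$ has the same regularity as $\psi$ (Theorem \ref{largetime}).
\end{itemize}

These results cover every equation admitted in \cite[Theorem 4.4]{FHT}. They also cover the heat equation of \cite[Section 9]{FHT} with non-monotone reaction terms such as $\kappa s-s^3$, for any $\kappa$ and any control interval, and the Navier--Stokes equation with four forced modes, for any viscosity. We do not obtain a rate for drivers that are merely Lipschitz, and we do not study the differentiability of $v$. For invertible $G$, the results of \cite{DHT,HMR} need less regularity of $\psi$ than ours.

\medskip

The main new step is Proposition \ref{robust}, a version of (\ref{intro-grad}) that is uniform over all bounded adapted changes of drift. We switch the drift off during a short final interval of length $s$. This costs $O(\sqrt s)$ times the Lipschitz constant of $g$, and (\ref{intro-grad}) can then be used on that interval. We combine the estimate with the Girsanov linearization of Briand and Hu \cite{BH} and with a nonlinear form of the Harris argument of \cite{HM08,HM11,HMS}. The solution is obtained as a large time limit, without discounting.

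\medskip

Section 2 fixes notation, and Section 3 contains the estimates on the state equation. The EBSDE is solved in Section 4. Sections 5 and 6 deal with large time behaviour and with control, and the two applications occupy Sections 7 and 8.

\section{Notation}

The spaces $E$ and $\Xi$ are real and separable. We identify $\Xi^*$ with $\Xi$ and write $zh$ for the scalar product. The filtration $(\calf_t)$ is the augmented filtration of $W$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and on a given interval $[0,T]$ we put $\hn Zp=\|(\int_0^T|Z_t|^2dt)^{1/2}\|_p$. The component $Z$ of a solution of a BSDE is always required to satisfy $\hn Z2<\infty$ on bounded intervals. The letter $C$ denotes constants that may change from line to line.

We fix $K>0$ and let $\calb$ be the set of progressively measurable $\Xi$-valued processes $\beta$ with $|\beta|\le K$. For $\beta\in\calb$ put
\[
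\rho_t=\rho^\beta_t=\exp\Big(\int_0^t\beta_s\,dW_s-\frac12\int_0^t|\beta_s|^2ds\Big).
\]
Let $\P^\beta=\rho_t\P$ on $\calf_t$, with expectation $\E^\beta$. Uniformly in $\beta\in\calb$,
\begin{equation}\label{rho}
\|\rho_t\|_4+\|\rho_t^{-1}\|_1\le C_T,\qquad \|\rho_t-\rho_s\|_2\le C_T\sqrt{t-s},\qquad s\le t\le T .
\end{equation}

Given $\alpha,\gamma>0$, set
\[
V(x)=e^{\alpha|x|^\gamma},\qquad \bar V=\bar V(x,y)=V(x)+V(y),\qquad d(x,y)=\bar V(x,y)\,|x-y| .
\]
For $g:E\to\R$, $\sigma\in(0,1]$ and $B\subset E$ we define
\begin{gather*}
|g|_*=\sup_x\frac{|g(x)|}{V^2(x)},\qquad [g]=\sup_{x\ne y}\frac{|g(x)-g(y)|}{d(x,y)},\\
\osc_\sigma g=\sup_{x,y}\frac{|g(x)-g(y)|}{2+\sigma V^2(x)+\sigma V^2(y)},\qquad \omega_B(g)=\sup_{x,y\in B}|g(x)-g(y)| ,
\end{gather*}
and $\osc=\osc_1$. We denote by $\calc$ the Banach space of continuous $g$ with $|g|_*<\infty$. Clearly
\begin{equation}\label{norms}
\osc g\le\osc_\sigma g\le\sigma^{-1}\osc g,\qquad |g-g(0)|_*\le4\osc g\le C[g].
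\end{equation}
If $\osc g<\infty$, the constant $c=\sup_x\{g(x)-(1+\sigma V^2(x))\osc_\sigma g\}$ satisfies
\begin{equation}\label{centre}
|g-c|\le(1+\sigma V^2)\osc_\sigma g .
\end{equation}
The seminorms $\osc_\sigma$ and this observation come from \cite{HM11}.

\section{The forward equation}

We use equation (\ref{sde}) only through the properties of its solutions listed below.

\begin{hypothesis}\label{H1}
For each $x\in E$ the solution $X^x$ is adapted and has continuous paths in $E$. There is a measurable map $\Phi$ such that $X^x_{s+\cdot}=\Phi(X^x_s,W_{s+\cdot}-W_s)$ a.s., for every $x$ and $s\ge0$. Moreover there are $\alpha,\gamma>0$ and a nonincreasing function $r:[0,\infty)\to(0,1]$, vanishing at infinity, such that for all $T>0$ and $x,y\in E$
\begin{align}
\|V(X^x_t)\|_8&\le C_TV(x)^{r(t)},\qquad t\le T,\label{mom}\\
\Big\|\sup_{t\le T}|X^x_t-X^y_t|\Big\|_4&\le C_T\bar V^{1/8}|x-y| .\label{lip}
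\end{align}
\end{hypothesis}

Write $P_tg(x)=\E g(X^x_t)$. A point $x_*$ is \emph{accessible} if for all $R,\eps>0$ there is $T$ such that $\inf_{|x|\le R}\P(|X^x_T-x_*|<\eps)>0$.

\begin{hypothesis}\label{H2}
At least one of the following conditions holds.
\begin{enumerate}
\item[(A)] There are $M,\eta>0$ such that $|X^x_t-X^y_t|\le Me^{-\eta t}|x-y|$ a.s., for all $t,x,y$.
\item[(B)] There is an accessible point, and for all $t\in(0,1]$ and $R,\delta>0$ there is a constant $C_{t,R,\delta}$ such that (\ref{intro-grad}) holds for all bounded Lipschitz $g$.
\end{enumerate}
\end{hypothesis}

\begin{remark}\label{source}
Hypothesis 3.1 of \cite{FHT} implies Hypothesis \ref{H1} and (A). Indeed, (A) and (\ref{lip}) follow from Proposition 3.3 there, and the flow property from pathwise uniqueness. Let $W^A$ be the stochastic convolution and $k\ge1$ a growth exponent of $F$. The pathwise estimate in the proof of Proposition 3.6 there gives
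\begin{equation}\label{pathwise}
|X^x_t|\le\vartheta(t)|x|+C_T\Big(1+\sup_{s\le T}|W^A_s|\Big)^k,\qquad t\le T,
\end{equation}
with $\vartheta(t)=e^{-\eta t}$. By Fernique's theorem, (\ref{pathwise}) implies (\ref{mom}) with $V(x)=\exp(|x|^{1/k})$ and $r=\vartheta^{1/k}$.
\end{remark}

Fix $\tau_0\ge1$ with $r(\tau_0)\le1/8$. By (\ref{mom}), (\ref{lip}) and H\"older's inequality,
\begin{equation}\label{D}
\|d(X^x_t,X^y_t)\|_2\le C_T\bar V^{1/4}|x-y|,\qquad\tau_0\le t\le T .
\end{equation}

\begin{lemma}\label{lyap}
Assume Hypothesis \ref{H1}. There is $C_0\ge1$ such that, for all $\beta\in\calb$ and $x\in E$,
\[
\E^\beta V^2(X^x_t)\le C_0V^2(x)\quad(t\ge0),\qquad \E^\beta V^2(X^x_t)\le\tfrac14V^2(x)+C_0\quad(t\ge\tau_0).
\]
If (A) holds, there is an accessible point.
\end{lemma}

\begin{proof}
For $t\le2\tau_0$, the conditional Cauchy--Schwarz inequality, the flow property and (\ref{mom}) give
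\[
\E^\beta[V^2(X^x_{s+t})\mid\calf_s]\le CV^{2r(t)}(X^x_s).
\]
For $t\in[\tau_0,2\tau_0]$ the right side is at most $\frac14V^2(X^x_s)+C'$. Every $t\ge\tau_0$ is a sum of numbers in $[\tau_0,2\tau_0]$, so both bounds follow by iteration.

Under (A), the Wasserstein distance $W_1$ between the laws of $X^0_{t+s}$ and $X^0_t$ is at most $Me^{-\eta t}\E|X^0_s|\le Ce^{-\eta t}$. These laws therefore converge. Let $x_*$ lie in the support of the limit. For large $T$ we have $\P(|X^0_T-x_*|<\eps/2)>0$ and $Me^{-\eta T}R<\eps/2$, so $x_*$ is accessible.
\end{proof}

From now on $x_*$ denotes an accessible point. The next lemma adapts the proof of Harris' theorem in \cite{HM11}. The drift may depend on the starting point in an arbitrary way, and the laws being compared may be mutually singular.

\begin{lemma}\label{harris}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $B$ be an open ball centred at $x_*$. For every sufficiently large $T$ there is $\sigma\in(0,1]$ with the following property. If $g\in\calc$ and $h(x)=\E^{\beta^x}g(X^x_T)$, where $\beta^x\in\calb$ for each $x$, then
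\[
\osc_\sigma h\le(1-\sigma/4)\max\{\osc_\sigma g,\ \omega_B(g)\}.
\]
\end{lemma}

\begin{proof}
Let $V^2(x)\le8C_0$. By Lemma \ref{lyap}, at any time $X^x$ lies in the ball $\{V^2\le16C_0^2\}$ with probability at least $1/2$. Accessibility and the Markov property give $p'>0$ such that $\P(X^x_T\in B)\ge p'$ for all such $x$ and all large $T$. Fix such a $T\ge\tau_0$. Since $\P(\Lambda)^2\le\P^\beta(\Lambda)\,\E\rho_T^{-1}$ for $\Lambda\in\calf_T$, there is $p\in(0,1]$ with
\[
\P^\beta(X^x_T\in B)\ge p\qquad\text{for }\beta\in\calb,\ V^2(x)\le8C_0 .
\]
Put $\sigma=p/(8C_0)$. By homogeneity and (\ref{centre}) we may assume that $|g|\le1+\sigma V^2$ and $\omega_B(g)\le1$. Given $x,y$, let $s=V^2(x)+V^2(y)\ge2$. We must show that $|h(x)-h(y)|\le(1-\sigma/4)(2+\sigma s)$.

If $s>8C_0$, then $|h(x)-h(y)|\le2+\sigma(s/4+2C_0)\le2+\sigma s/2$. This suffices, because
\[
\frac{\sigma s/2}{2+\sigma s}\ge\frac{\sigma}{2+2\sigma}\ge\frac\sigma4 .
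\]
If $s\le8C_0$, each of the two laws is the sum of $p$ times a probability on $B$ and a positive measure of mass $1-p$. Hence
\[
|h(x)-h(y)|\le p+2(1-p)+\sigma(s/4+2C_0)\le2-p/2\le2(1-\sigma/4).\qedhere
\]
\end{proof}

We come to the main estimate.

\begin{proposition}\label{robust}
Assume Hypotheses \ref{H1} and \ref{H2}. There are $\tau\ge\tau_0$ and $C$ such that, for all $\beta\in\calb$, all $x,y\in E$ and all $g$ with $[g]<\infty$,
\[
\big|\E^\beta[g(X^x_\tau)-g(X^y_\tau)]\big|\le\big(\tfrac14[g]+C\osc g\big)\,d(x,y).
\]
\end{proposition}

\begin{proof}
Put $D=d(X^x_\tau,X^y_\tau)$ and $\Delta=g(X^x_\tau)-g(X^y_\tau)$, so that $|\Delta|\le[g]D$. Under (A), Lemma \ref{lyap} gives $\E^\beta D\le M\sqrt{C_0}\,e^{-\eta\tau}d(x,y)$, and it is enough to take $\tau$ large.

Assume (B) and take $\tau=\tau_0$. By (\ref{rho}) and (\ref{D}), $\E^\beta D\le C\bar V^{-3/4}d(x,y)$. So there is $R$ such that the claim holds whenever $\max(|x|,|y|)>R$.

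Let $|x|,|y|\le R$. Then $\|D\|_2\le C|x-y|$. By (\ref{centre}) we may assume that $|g|\le2V^2\osc g$. Let $\pi_N$ be the radial retraction onto $\{|x|\le N\}$, which is $2$-Lipschitz, and set $g_N=g\circ\pi_N$ and $V_N=e^{\alpha N^\gamma}$. Then
\[
[g_N]\le2[g],\qquad\Lip(g_N)\le4V_N[g],\qquad\|g_N\|_\infty\le2V_N^2\osc g .
\]
Put $\Delta_N=g_N(X^x_\tau)-g_N(X^y_\tau)$ and $\Lambda_t=\{|X^x_t|\le N,\ |X^y_t|\le N\}$. We have $|\Delta_N|\le2[g]D$, and $\P(\Lambda_t^c)\le CV_N^{-8}$ for $t\le\tau$ by (\ref{mom}). For $s\in(0,1]$ write
\begin{align*}
\E[\rho_\tau\Delta]={}&\E[\rho_\tau1_{\Lambda_\tau^c}(\Delta-\Delta_N)]+\E[\rho_{\tau-s}1_{\Lambda^c_{\tau-s}}\Delta_N]\\
&+\E[(\rho_\tau-\rho_{\tau-s})\Delta_N]+\E[\rho_{\tau-s}1_{\Lambda_{\tau-s}}\Delta_N].
\end{align*}
By H\"older's inequality with exponents $4,4,2$, the first two terms are bounded in absolute value by $CV_N^{-2}[g]|x-y|$. By (\ref{rho}), the third is bounded by $C\sqrt s\,[g]|x-y|$. Conditioning on $\calf_{\tau-s}$ under $\P$ shows that the fourth equals
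\[
\E\Big[\rho_{\tau-s}1_{\Lambda_{\tau-s}}\big(P_sg_N(X^x_{\tau-s})-P_sg_N(X^y_{\tau-s})\big)\Big],
\]
to which we apply (\ref{intro-grad}) and (\ref{lip}). Altogether, for every $\delta>0$,
\[
|\E^\beta\Delta|\le C\Big(\big(V_N^{-2}+\sqrt s+\delta V_N\big)[g]+C_{s,N,\delta}V_N^2\osc g\Big)|x-y|,
\]
where $C$ does not depend on $N,s,\delta,\beta$ or $g$. Choose $N$ large, $s$ small, and finally $\delta$ small.
\end{proof}

We end the section with a criterion for (\ref{intro-grad}). The use of compactness and qualitative controllability in place of bounds on the Malliavin matrix is known from the theory of mixing; see \cite{KNS} for bounded noise and \cite{LL} for white noise. We need a short time version in a Banach space, and give a direct proof. For a deterministic $h\in L^2_{\rm loc}(0,\infty;\Xi)$ let $X^{x,h}=\Phi(x,W+\int_0^\cdot h_s\,ds)$. This is the solution of (\ref{sde}) with the additional drift $Gh$.

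\begin{proposition}\label{criterion}
Assume Hypothesis \ref{H1}, and suppose that the following hold for each $t\in(0,1]$.
\begin{enumerate}
\item If $x_n\ne y_n$ are bounded sequences, then a.s.\ the sequences $X^{x_n}_t$ and $(X^{y_n}_t-X^{x_n}_t)/|y_n-x_n|$ are relatively compact in $E$.
\item For $x,e\in E$ and $h\in L^2(0,1;\Xi)$ there is a random variable $q^x_t(e,h)$ such that
\[
\eps_n^{-1}\big(X_t^{x_n+\eps_ne_n,\,\eps_nh}-X^{x_n}_t\big)\to q^x_t(e,h)\quad\text{in }L^2(\Omega;E)
\]
whenever $x_n\to x$, $e_n\to e$ and $\eps_n\to0^+$.
\item There is a sequence $(h_j)$ such that, for all $x,e$, we have $\inf_j|q^x_t(e,0)-q^x_t(0,h_j)|=0$ a.s.
\end{enumerate}
Then (\ref{intro-grad}) holds for all $t\in(0,1]$ and $R,\delta>0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\Lip(g_n)\le1$ and $\|g_n\|_\infty\to0$, and let $x_n,e_n,\eps_n$ be as in condition 2. We claim that
\begin{equation}\label{step1}
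\eps_n^{-1}\big(P_tg_n(x_n+\eps_ne_n)-P_tg_n(x_n)\big)\to0 .
\end{equation}
By condition 2 the sequences
\[
D_n=\frac{g_n(X_t^{x_n+\eps_ne_n})-g_n(X^{x_n}_t)}{\eps_n},\qquad D^j_n=\frac{g_n(X_t^{x_n,\eps_nh_j})-g_n(X^{x_n}_t)}{\eps_n}
\]
are bounded in $L^2$, for each $j$. For $k\in L^2(0,1;\Xi)$ put $\mathcal E(k)=\exp(\int_0^1k\,dW-\frac12\|k\|^2)$. The Cameron--Martin formula gives
\[
\E[\mathcal E(k)D^j_n]=\E\Big[g_n(X^{x_n}_t)\,\frac{\mathcal E(k+\eps_nh_j)-\mathcal E(k)}{\eps_n}\Big]\to0,
\]
because the quotient is bounded in $L^1$. The variables $\mathcal E(k)$ are total in $L^2(\calf_1)$, so $D^j_n\to0$ weakly in $L^2$.

Given $\delta>0$, condition 3 provides a partition of $\Omega$, up to a null set, into events $\Omega_j$ on which $|q^x_t(e,0)-q^x_t(0,h_j)|<\delta$. Since $\Lip(g_n)\le1$, condition 2 gives $\limsup_n\E[1_{\Omega_j}|D_n-D^j_n|]\le\delta\,\P(\Omega_j)$. Hence, for every $J$,
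\[
\limsup_n|\E D_n|\le\delta+\sup_n\|D_n\|_2\ \P\Big(\bigcup_{j>J}\Omega_j\Big)^{1/2}.
\]
Letting $J\to\infty$ and then $\delta\to0$ proves (\ref{step1}).

\emph{Step 2.} Suppose that (\ref{intro-grad}) fails for some $t,R,\delta$. Then there are $g_n$ with $\Lip(g_n)=1$ and points $|x_n|,|y_n|\le R$ such that, with $\eps_n=|x_n-y_n|$,
\begin{equation}\label{fail}
|P_tg_n(y_n)-P_tg_n(x_n)|>(\delta+n\|g_n\|_\infty)\,\eps_n .
\end{equation}
The left side is at most $C\eps_n$ by (\ref{lip}), so $\|g_n\|_\infty\to0$. It is also at most $2\|g_n\|_\infty$, so $\eps_n\to0$. Put $s=t/2$ and
\[
Q_n=\eps_n^{-1}\big(P_sg_n(X^{y_n}_s)-P_sg_n(X^{x_n}_s)\big)=\eps_n^{-1}\E\big[g_n(X^{y_n}_t)-g_n(X^{x_n}_t)\mid\calf_s\big].
\]
Fix $\omega$ outside the null set of condition 1. Every subsequence has a further subsequence along which $X^{x_n}_s(\omega)$ and $\eps_n^{-1}(X^{y_n}_s-X^{x_n}_s)(\omega)$ converge. Along it, Step 1 gives $Q_n(\omega)\to0$. Thus $Q_n\to0$ a.s. By (\ref{lip}) the sequence $Q_n$ is bounded in $L^2$, so $\E Q_n\to0$. This contradicts (\ref{fail}).
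\end{proof}

\section{Ergodic BSDEs}

Throughout Sections 4 and 5 we assume Hypotheses \ref{H1} and \ref{H2}, together with the following one. The time $\tau$ is that of Proposition \ref{robust}.

\begin{hypothesis}\label{H3}
There are $K>0$ and $m\ge0$ such that $\psi:E\times\Xi\to\R$ satisfies
\begin{align*}
|\psi(x,z)-\psi(x,z')|&\le K|z-z'|,\\
|\psi(x,z)-\psi(y,z)|&\le K(1+|x|^m+|y|^m+|z|)\,|x-y| .
\end{align*}
\end{hypothesis}

This $K$ is the one used in the definition of $\calb$. We recall some standard facts \cite{EPQ,FT}. Let $p\in\{2,4\}$. A BSDE on $[0,T]$ with terminal value $\xi$ and a generator $f(t,z)$ that is $K$-Lipschitz in $z$ has a unique solution, and
\begin{equation}\label{apriori}
|Y_0|+\hn Zp\le C_T\big(\|\xi\|_p+\hn{f(\cdot,0)}p\big),
\end{equation}
provided the right side is finite. For $g\in\calc$ we may therefore solve
\begin{equation}\label{finite}
Y_t=g(X^x_T)+\int_t^T\psi(X^x_s,Z_s)\,ds-\int_t^TZ_s\,dW_s
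\end{equation}
with $\hn Z4<\infty$, and define $S_Tg(x)=Y_0$.

For any two processes $Z,Z'$ we can write $\psi(X^x,Z)-\psi(X^x,Z')=(Z-Z')\beta$, with $\beta\in\calb$ parallel to $Z-Z'$. By Girsanov's theorem, for each $x$, $T$ and $g,g'\in\calc$ there are $\beta,\beta'\in\calb$ such that
\begin{align}
S_Tg(x)&=\E^\beta\Big[g(X^x_T)+\int_0^T\psi(X^x_t,0)\,dt\Big],\label{rep1}\\
S_Tg(x)-S_Tg'(x)&=\E^{\beta'}(g-g')(X^x_T).\label{rep2}
\end{align}
Here and below, stochastic integrals have mean zero under the new measure by the Burkholder--Davis--Gundy inequality, since $\rho_T\in L^2$ and $\hn Z2<\infty$.

Lemma \ref{lyap} now shows that $|S_Tg|_*<\infty$ and, with (\ref{centre}), that
\begin{equation}\label{nonexp}
|S_Tg-S_Tg'|_*\le C_0|g-g'|_*,\qquad\osc(S_Tg-S_Tg')\le C_0\osc(g-g').
\end{equation}
The function $S_Tg$ is continuous by (\ref{mom}), (\ref{lip}) and (\ref{apriori}), so $S_T$ maps $\calc$ into itself. By the flow property and uniqueness, the solution of (\ref{finite}) on $[t,T]$ is, conditionally on $\calf_t$, the solution with horizon $T-t$ started at $X^x_t$ and driven by the shifted noise. Thus $Y_t=S_{T-t}g(X^x_t)$ and $S_{t+s}=S_tS_s$. Also $S_t(g+c)=S_tg+c$ for constants $c$.

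\begin{lemma}\label{onestep}
Let $[g]<\infty$ and $T\in[\tau,2\tau]$, and let $Z^x$ be the second component of the solution of (\ref{finite}). Then
\begin{gather}
\hn{Z^x}4\le C(1+\osc g)V^{1/4}(x),\label{Z4}\\
|S_Tg(x)-S_Tg(y)|+\hn{Z^x-Z^y}2\le C(1+[g])\bar V^{1/2}|x-y|,\label{Zlip}\\
[S_\tau g]\le\tfrac14[g]+C\osc g+C.\label{LY}
\end{gather}
\end{lemma}

\begin{proof}
Subtracting a constant from $g$ does not change $Z^x$, so we may assume that $|g|\le2V^2\osc g$. Since $r(T)\le1/8$, (\ref{mom}) gives $\|g(X^x_T)\|_4\le CV^{1/4}(x)\osc g$. Moreover $1+|x|^m+|\psi(x,0)|\le CV^{1/4}(x)$ and $\hn{V^{1/4}(X^x)}4\le CV^{1/4}(x)$. Now (\ref{Z4}) follows from (\ref{apriori}).

Put $f_t=\psi(X^x_t,Z^x_t)-\psi(X^y_t,Z^x_t)$. By H\"older's inequality, (\ref{Z4}) and (\ref{lip}),
\begin{equation}\label{f}
\begin{split}
\hn f2&\le K\,\hn{1+|X^x|^m+|X^y|^m+|Z^x|}4\,\Big\|\sup_{t\le T}|X^x_t-X^y_t|\Big\|_4\\
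&\le C(1+\osc g)\bar V^{1/2}|x-y| .
\end{split}
\end{equation}
The difference of the solutions started at $x$ and $y$ solves a BSDE with generator $f_t+z\beta_t$, for some $\beta\in\calb$. So (\ref{Zlip}) follows from (\ref{apriori}), (\ref{D}) and (\ref{f}). For $T=\tau$ we also get
\[
S_\tau g(x)-S_\tau g(y)=\E^\beta[g(X^x_\tau)-g(X^y_\tau)]+\E^\beta\int_0^\tau f_t\,dt .
\]
Proposition \ref{robust} bounds the first term, and the second is at most $C\hn f2$ in absolute value. This proves (\ref{LY}).
\end{proof}

The constant in front of $\osc g$ in (\ref{LY}) is large. The next lemma shows that its size does not matter.

\begin{lemma}\label{iteration}
Let $C_1\ge1$ and $\ell\ge0$. Let $(g_n)_{n\ge0}$ be functions with $[g_n]<\infty$ such that
\begin{enumerate}
\item $[g_{n+1}]\le\frac14[g_n]+C_1\osc g_n+\ell$ for all $n$;
\item for all $n,k,x$ there is $\beta\in\calb$ with $|g_{n+k}(x)-\E^\beta g_n(X^x_{k\tau})|\le\ell kV^2(x)$.
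\end{enumerate}
Then $[g_n]\le C(\theta^n[g_0]+\ell)$, where $C$ and $\theta<1$ depend on $C_1$ but not on $\ell$ or on the sequence.
\end{lemma}

\begin{proof}
Condition 2, (\ref{centre}) and Lemma \ref{lyap} give $\osc g_{n+j}\le C_0\osc g_n+\ell j$. Iterating condition 1, we obtain
\begin{equation}\label{iter}
[g_{n+k}]\le\tfrac14[g_n]+C_2(\osc g_n+\ell k),\qquad k\ge1,
\end{equation}
where $C_2=2C_0C_1$ does not depend on $k$.

Put $\delta=1/(4C_2)$. Choose a ball $B$ centred at $x_*$ so small that $d\le\delta$ on $B\times B$; then $\omega_B(g)\le\delta[g]$ for all $g$. Choose $k$ so that Lemma \ref{harris} applies with $T=k\tau$, and let $\sigma$ be the number it provides. By (\ref{norms}), the seminorm
\[
\mathcal N(g)=\max\{\osc_\sigma g,\ \delta[g]\}
\]
is equivalent to $[\,\cdot\,]$. From (\ref{iter}), and from Lemma \ref{harris} with condition 2, we get
\[
\delta[g_{n+k}]\le\tfrac12\mathcal N(g_n)+\ell k/4,\qquad\osc_\sigma g_{n+k}\le(1-\sigma/4)\mathcal N(g_n)+\ell k/\sigma .
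\]
Hence $\mathcal N(g_{n+k})\le(1-\sigma/4)\mathcal N(g_n)+\ell k/\sigma$. This proves the claim along multiples of $k$, and (\ref{iter}) covers the other indices.
\end{proof}

\begin{proposition}\label{bound}
There are $C,\mu_0>0$ such that
\begin{equation}\label{uniform}
[S_tg]\le C(1+e^{-\mu_0t}[g]),\qquad t\ge\tau .
\end{equation}
Moreover, for every $L>0$,
\begin{equation}\label{forget}
\sup\{\osc(S_tg-S_tg'):\ [g],[g']\le L\}\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $T\in[\tau,2\tau]$ and $g_n=S_{T+n\tau}g$. By (\ref{Zlip}), $[g_0]\le C(1+[g])$. The conditions of Lemma \ref{iteration} hold by (\ref{LY}), (\ref{rep1}) and Lemma \ref{lyap}, with constants independent of $g$ and $T$. This gives (\ref{uniform}).

Let $w_t=S_tg-S_tg'$. By (\ref{uniform}), $[w_{n\tau}]\le L'$ for all $n\ge0$, with $L'$ depending only on $L$. Given $\delta>0$, choose $B$, $T=k\tau$ and $\sigma$ as in the preceding proof. By (\ref{rep2}) and Lemma \ref{harris},
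\[
\osc_\sigma w_{(j+1)T}\le(1-\sigma/4)\max\{\osc_\sigma w_{jT},\ \delta L'\}.
\]
Since $\osc_\sigma w_0\le CL/\sigma$, there is $j$, independent of $g$ and $g'$, with $\osc w_{jT}\le\delta L'$. By (\ref{nonexp}), $\osc w_t\le C_0\delta L'$ for all $t\ge jT$. As $\delta$ is arbitrary, (\ref{forget}) follows.
\end{proof}

\begin{theorem}\label{existence}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. There are $\lambda\in\R$, a function $v$ with $v(0)=0$ and $[v]<\infty$, and a Borel function $\zeta:E\to\Xi$ such that $(v(X^x),\zeta(X^x),\lambda)$ solves the EBSDE (\ref{EBSDE}) for every $x\in E$.
\end{theorem}

\begin{proof}
Let $u_t=S_t0$. By (\ref{uniform}), $\sup_{s\ge\tau}[u_s]<\infty$. By (\ref{forget}), $\osc(u_{t+s}-u_{t+s'})\to0$ as $t\to\infty$, uniformly in $s,s'\ge\tau$. In view of (\ref{norms}), $u_t-u_t(0)$ converges in $\calc$ to a function $v$, and $v(0)=0$, $[v]<\infty$. By (\ref{nonexp}),
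\[
S_sv-v=\lim_{t\to\infty}\big\{(u_{t+s}-u_t(0))-(u_{t+s}-u_{t+s}(0))\big\},
\]
so $S_sv-v$ is a constant $c(s)$. The function $c$ is additive by the semigroup property, and locally bounded by (\ref{rep1}). Therefore
\begin{equation}\label{eigen}
S_sv=v+\lambda s,\qquad s\ge0,
\end{equation}
for some $\lambda\in\R$.

The solution of (\ref{finite}) with $g=v$ thus has $Y_t=v(X^x_t)+\lambda(T-t)$. Its second component $Z^x$ is determined by the martingale part of $v(X^x)$, so it does not depend on $T$. Hence $(v(X^x),Z^x,\lambda)$ solves (\ref{EBSDE}).

To construct $\zeta$, put $\zeta_n(x)=n\,\E\int_0^{1/n}Z^x_s\,ds$. This function is continuous by (\ref{Zlip}), and the flow property gives
\[
\zeta_n(X^x_t)=\E\Big[n\int_t^{t+1/n}Z^x_s\,ds\ \Big|\ \calf_t\Big].
\]
For a.e.\ $t$ the averages on the right converge a.s.\ to $Z^x_t$, by Lebesgue's differentiation theorem. For a.e.\ $t$ they are also dominated by a square integrable random variable, by the Hardy--Littlewood maximal inequality. So $\zeta_n(X^x_t)\to Z^x_t$ a.s., for a.e.\ $t$ and every $x$. Define $\zeta=\lim_n\zeta_n$ where the limit exists, and $\zeta=0$ elsewhere.
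\end{proof}

\begin{theorem}\label{uniqueness}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}.
\begin{enumerate}
\item[(i)] If, for some $x$, a triple $(Y',Z',\lambda')$ solves (\ref{EBSDE}) and $|Y'_t|\le cV^2(X^x_t)$ for all $t$, then $\lambda'=\lambda$.
\item[(ii)] Let $v'\in\calc$, and suppose that for every $x$ equation (\ref{EBSDE}) has a solution of the form $(v'(X^x),Z'^{\,x},\lambda')$. Then $v'-v$ is constant and $Z'^{\,x}=\zeta(X^x)$, $dt\otimes\P$-a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
Linearizing as in (\ref{rep2}), we find $\beta\in\calb$ such that
\[
Y'_0-v(x)=\E^\beta[Y'_T-v(X^x_T)]-(\lambda'-\lambda)T,\qquad T>0 .
\]
The expectation is bounded in $T$ by Lemma \ref{lyap}, which proves (i).

In case (ii) the same identity shows that $w=v'-v$ satisfies $w(x)=\E^{\beta^x}w(X^x_T)$ for all $x$ and $T$. Let $B$ be a ball centred at $x_*$. Lemma \ref{harris} with $g=h=w$ forces $\osc_\sigma w\le\omega_B(w)$, hence $\osc w\le\omega_B(w)$. Since $w$ is continuous, shrinking $B$ gives $\osc w=0$. The martingale parts of $v'(X^x)$ and $v(X^x)$ then coincide.
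\end{proof}

\begin{remark}
By Remark \ref{source}, both theorems hold under the assumptions of \cite[Theorem 4.4]{FHT}. The solution constructed there along a subsequence of vanishing discounts is therefore $(v,\zeta,\lambda)$, and the whole discounted family converges. Hypotheses 3.4 and 3.5 of \cite{FHT}, used there for the uniqueness of $\lambda$, are not needed. Neither are the assumptions of Section 8 there, used for the uniqueness of $v$.
\end{remark}

\begin{remark}\label{counter}
Hypothesis \ref{H2} cannot be replaced by accessibility and mixing. On $\R^2$, with the norm $|x_1|+|x_2|$, consider
\[
dX^1=-X^1dt+dW,\qquad dX^2=\big(b(X^1)X^2-(X^2)^3\big)dt,\qquad b=\tanh-\tfrac12 .
\]
Hypothesis \ref{H1} holds with $V(x)=e^{|x|}$ and $r(t)=e^{-t}$. The time average of $b(X^1)$ tends to $-1/2$, so $X^2_t\to0$ a.s., uniformly for bounded $x$. Thus the origin is accessible, and the law of $X^x_t$ tends to $N(0,\frac12)\otimes\delta_0$ for every $x$.

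Take $\psi(x,z)=kz+x_2^2$, with $k$ so large that $\bar b=\int b\,dN(k,\frac12)>0$. A Markovian solution with $v\in\calc$ would give $\lambda=\lim_TT^{-1}\E^\beta\int_0^T(X^2_t)^2dt$ for all $x$, where $\beta\equiv k$. For $x_2=0$ this yields $\lambda=0$. For $x_2=1$ we have $0<X^2\le1$, so
\[
\int_0^T(X^2_t)^2dt=\int_0^Tb(X^1_t)\,dt-\log X^2_T\ge\int_0^Tb(X^1_t)\,dt ,
\]
which yields $\lambda\ge\bar b>0$. Hence no such solution exists.
\end{remark}

\section{Large time behaviour}

The function $u(t,x)=S_tg(x)$ is the probabilistic solution of the Hamilton--Jacobi--Bellman equation $\partial_tu=\mathcal Lu+\psi(x,\nabla u\,G)$ with $u(0,\cdot)=g$, where $\mathcal L$ is the generator of (\ref{sde}). We now describe it for large $t$. The following assumption is used only for the rate.

\begin{hypothesis}\label{H4}
The function $\psi(x,\cdot)$ is Fr\'echet differentiable, and $\nabla_z\psi:E\times\Xi\to\Xi$ satisfies the two inequalities of Hypothesis \ref{H3}, possibly with other constants.
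\end{hypothesis}

\begin{lemma}\label{LYdiff}
Assume also Hypothesis \ref{H4}. If $[g],[g']\le L$, then
\[
[S_\tau g-S_\tau g']\le\tfrac14[g-g']+C(1+L)\osc(g-g').
\]
\end{lemma}

\begin{proof}
Let $Z^x$ and $Z'^{\,x}$ correspond to $g$ and $g'$, with horizon $\tau$. Put $w=g-g'$, $h=S_\tau g-S_\tau g'$, $\tilde Z^x=Z^x-Z'^{\,x}$ and
\[
\beta^x_t=\int_0^1\nabla_z\psi\big(X^x_t,\,sZ^x_t+(1-s)Z'^{\,x}_t\big)\,ds .
\]
Then $\beta^x\in\calb$, and the difference of the two solutions solves the BSDE with generator $z\beta^x_t$ and terminal value $w(X^x_\tau)$. As in the proof of (\ref{Z4}),
\[
\hn{\tilde Z^y}4\le CV^{1/4}(y)\osc w .
\]
Hypothesis \ref{H4}, (\ref{Zlip}) and the computation in (\ref{f}) give
\[
\hn{\beta^x-\beta^y}2\le C(1+L)\bar V^{1/2}|x-y| .
\]
Take expectations under the same measure $\P^{\beta^x}$ in the equations started at $x$ and at $y$:
\[
h(x)-h(y)=\E^{\beta^x}[w(X^x_\tau)-w(X^y_\tau)]+\E^{\beta^x}\int_0^\tau\tilde Z^y_t(\beta^x_t-\beta^y_t)\,dt .
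\]
Proposition \ref{robust} bounds the first term. By H\"older's inequality with exponents $4,4,2$, the second is at most $C(1+L)(\osc w)\,d(x,y)$ in absolute value.
\end{proof}

\begin{theorem}\label{largetime}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. For every $g$ with $[g]<\infty$ there is $c(g)\in\R$ such that
\[
|S_Tg-\lambda T-v-c(g)|_*\to0\qquad\text{as }T\to\infty .
\]
If Hypothesis \ref{H4} also holds, there is $\mu>0$, independent of $g$, such that
\[
|S_Tg(x)-\lambda T-v(x)-c(g)|\le C_g\,e^{-\mu T}V^2(x),\qquad T\ge0,\ x\in E .
\]
\end{theorem}

\begin{proof}
By (\ref{eigen}), $w_t=S_tg-\lambda t-v$ equals $S_tg-S_tv$, so $\osc w_t\to0$ by (\ref{forget}). From (\ref{rep2}), Lemma \ref{lyap} and (\ref{norms}),
\[
|w_{t+s}-w_t(0)|_*\le C_0|w_t-w_t(0)|_*\le4C_0\osc w_t,\qquad s\ge0 .
\]
Hence $w_t(0)$ converges to some $c(g)$, and $|w_t-c(g)|_*\le8C_0\osc w_t$. This proves the first claim.

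By (\ref{uniform}) there is $L$, independent of $g$, such that $[v]\le L$ and $[S_{n\tau}g]\le L$ for all $n\ge n_0(g)$. By Lemma \ref{LYdiff} and (\ref{rep2}), the sequence $(w_{n\tau})_{n\ge n_0}$ satisfies the conditions of Lemma \ref{iteration} with $\ell=0$ and $C_1$ independent of $g$. So $[w_{n\tau}]\le C_g\theta^n$. By (\ref{norms}) and (\ref{nonexp}), $\osc w_t\le C_g\theta^{t/\tau}$ for all $t$.
\end{proof}

\section{Optimal ergodic control}

Let $U$ be a separable metric space. Let $L:E\times U\to\R$ and $R:E\times U\to\Xi$ be continuous, with
\begin{equation}\label{cost}
\begin{gathered}
|L(0,u)|+|R(x,u)|\le K,\qquad|R(x,u)-R(y,u)|\le K|x-y|,\\
|L(x,u)-L(y,u)|\le K(1+|x|^m+|y|^m)\,|x-y| .
\end{gathered}
\end{equation}
Unlike in \cite{FHT}, $R$ may depend on the state and $L$ may be unbounded. A control is a progressively measurable $U$-valued process $u$. We write $\E^u$ for $\E^\beta$ with $\beta=R(X^x,u)$; under the corresponding measure the state equation has the additional drift $GR(X^x_t,u_t)$. The cost and the Hamiltonian are
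\[
J(x,u)=\limsup_{T\to\infty}\frac1T\,\E^u\int_0^TL(X^x_t,u_t)\,dt,\qquad\psi(x,z)=\inf_{u\in U}\{L(x,u)+zR(x,u)\}.
\]
By (\ref{cost}), $\psi$ satisfies Hypothesis \ref{H3}.

\begin{theorem}\label{control}
Assume Hypotheses \ref{H1} and \ref{H2} and (\ref{cost}). Let $(v,\zeta,\lambda)$ be given by Theorem \ref{existence}.
\begin{enumerate}
\item[(i)] For every $x$ we have $\inf_uJ(x,u)=\lambda$.
\item[(ii)] If a Borel function $\Gamma(x,z)$ attains the infimum defining $\psi$, then the feedback control $u_t=\Gamma(X^x_t,\zeta(X^x_t))$ is optimal.
\item[(iii)] If $[g]<\infty$, then as $T\to\infty$
\[
\inf_u\E^u\Big[\int_0^TL(X^x_t,u_t)\,dt+g(X^x_T)\Big]=\lambda T+v(x)+c(g)+o(1).
\]
The error is exponentially small under Hypothesis \ref{H4}.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g\in\calc$ and any control, (\ref{finite}) and Girsanov's theorem give
\begin{multline*}
\E^u\Big[\int_0^TL(X^x_t,u_t)\,dt+g(X^x_T)\Big]\\
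=S_Tg(x)+\E^u\int_0^T\big[L(X^x_t,u_t)+Z_tR(X^x_t,u_t)-\psi(X^x_t,Z_t)\big]dt .
\end{multline*}
The last integrand is nonnegative. It can be made smaller than any $\eps>0$, by letting $u_t$ be the first suitable point of a fixed dense sequence in $U$. So the infimum in (iii) equals $S_Tg(x)$, and Theorem \ref{largetime} applies.

Now take $g=v$. Then $S_Tv=v+\lambda T$, the process $Z=\zeta(X^x)$ does not depend on $T$, and $\E^uv(X^x_T)$ is bounded by Lemma \ref{lyap}. Dividing by $T$ proves (i) and (ii).
\end{proof}

\begin{remark}\label{quadratic}
Let $U$ be a bounded closed convex subset of $\Xi$, let $R(x,u)=u$, and let $L(x,u)=l(x)+|u|^2/2$. Then $\Gamma(x,z)=\nabla_z\psi(x,z)$ is the projection of $-z$ onto $U$. So an optimal feedback exists and Hypothesis \ref{H4} holds.
\end{remark}

\section{Application to a heat equation with localized noise and control}

Let $0\le a<b\le1$. For $\xi\in(0,1)$ consider
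\begin{equation}\label{heat}
\partial_tX=\partial^2_\xi X+f(X)+1_{[a,b]}(\xi)\big(u(t,\xi)+\dot W(t,\xi)\big),\qquad X(t,0)=X(t,1)=0,
\end{equation}
where $\dot W$ is space-time white noise. This equation is treated in \cite[Section 9]{FHT} for decreasing reaction terms. We assume instead the following.

\begin{hypothesis}\label{Hf}
The function $f\in C^1(\R)$ satisfies $f(0)=0$. There are $\kappa,R_0>0$ and $k\ge1$ such that $f'\le\kappa$, $|f(s)|\le C(1+|s|)^k$, and $sf(s)\le0$ for $|s|\ge R_0$.
\end{hypothesis}

Every polynomial of odd degree with negative leading coefficient and $f(0)=0$ qualifies. We take $E=C_0([0,1])$ and $\Xi=L^2(0,1)$. The operator $A$ is the Dirichlet Laplacian, $F(x)=f\circ x$, and $G$ is multiplication by $1_{[a,b]}$. The stochastic convolution $W^A$ is a centred Gaussian variable in $C([0,T];E)$; see \cite{DZ} and \cite[Section 9]{FHT}.

We use the null controllability theorem of Fursikov and Imanuvilov \cite{FI}. It states that for every $t>0$, $c\in L^\infty((0,t)\times(0,1))$ and $e\in L^2(0,1)$ there is $h\in L^2(0,t;\Xi)$ such that the solution of
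\begin{equation}\label{linheat}
q'=Aq+cq+Gh,\qquad q_0=e,
\end{equation}
vanishes at time $t$.

\begin{theorem}\label{heatthm}
Under Hypothesis \ref{Hf}, equation (\ref{heat}) with $u=0$ satisfies Hypothesis \ref{H1} and condition (B). Hence Theorems \ref{existence}, \ref{uniqueness}, \ref{largetime} and \ref{control} apply to it.
\end{theorem}

For cubic $f$ and a noise that is coloured in space, accessibility is proved in \cite{LXZ} by quasi-static deformation. We use a different argument, which covers every $f$ as above.

\begin{proof}
\emph{Moments.} The process $y=X^x-W^A$ solves $y'=Ay+f(y+W^A)$ pathwise. Let $N=\sup_{t\le T}|W^A_t|$. For $s\ge0$ and $|w|\le N$ we have $\pm f(\pm s+w)\le c_N:=C(1+N)^k$. Let $\bar y\ge0$ solve $\bar y'=A\bar y+c_N$ with $\bar y_0(\xi)=|x(\xi)|$. By comparison, $-\bar y\le y\le\bar y$. This gives global existence, the flow property, and (\ref{pathwise}) with $\vartheta(t)=|e^{tA}|_{L(E)}$. Hence (\ref{mom}) holds.

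The difference $X^{x+e,h}-X^x$ solves (\ref{linheat}) with a pathwise bounded potential $c\le\kappa$. Comparison and the bound $|e^{tA}|_{L(\Xi,E)}\le Ct^{-1/4}$ give
\begin{equation}\label{heatdiff}
\sup_{t\le T}|q_t|\le C_T\big(|e|+\|h\|_{L^2(0,T;\Xi)}\big)
\end{equation}
for any such potential, with a deterministic constant. In particular (\ref{lip}) holds.

\emph{The estimate (\ref{intro-grad}).} We check the conditions of Proposition \ref{criterion}. Fix $\omega$. In condition 1, both $X^{x_n}_t-W^A_t$ and the difference quotient have the form $e^{tA}e_n+\int_0^te^{(t-s)A}\varphi_n(s)\,ds$, with $e_n$ and $\varphi_n$ uniformly bounded. They are therefore bounded in $H^1_0$, which embeds compactly in $E$.

The quotient in condition 2 solves (\ref{linheat}) with data $(e_n,h)$ and a potential that, by (\ref{heatdiff}), converges uniformly to $f'(X^x)$. By Gronwall's lemma it converges pathwise to the solution $q^x_t(e,h)$ of (\ref{linheat}) with $c=f'(X^x)$. By (\ref{heatdiff}) it also converges in $L^2(\Omega;E)$.

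For each $\omega$, null controllability gives $h$ with $q^x_t(e,0)=q^x_t(0,-h)$. The map $h\mapsto q^x_t(0,h)$ is continuous into $E$ by (\ref{heatdiff}). So condition 3 holds for any dense sequence $(h_j)$.

\emph{Accessibility.} The primitive $\Psi(s)=\int_0^sf$ attains its maximum over $\R$ at some $s_*$ with $|s_*|\le R_0$. Fix $a<a'<b'<b$. We claim that at most one $\phi\in E$ satisfies
\begin{equation}\label{profile}
\phi=s_*\ \text{ on }[a',b'],\qquad\phi''+f(\phi)=0\ \text{ on }(0,a')\cup(b',1).
\end{equation}
On $(0,a')$ the quantity $H=\frac12\phi'^2+\Psi(\phi)$ is constant, and evaluating it at $a'$ gives $H\ge\Psi(s_*)$. If $H=\Psi(s_*)$, then $\phi'(a'-)=0$. Since $f(s_*)=0$, it follows that $\phi\equiv s_*$ on $[0,a']$, and so $s_*=0$. If $H>\Psi(s_*)$, then $\phi'$ never vanishes, so $s_*\ne0$ and
\[
a'=\Big|\int_0^{s_*}\frac{ds}{\sqrt{2(H-\Psi(s))}}\Big| .
\]
This equation determines $H$, hence $\phi'(0)=\operatorname{sgn}(s_*)\sqrt{2H}$, hence $\phi$. The same argument applies on $(b',1)$, which proves the claim.

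Fix $R\ge R_0$, put $\chi=1_{[a',b']}$, and consider the deterministic equation
\begin{equation}\label{penal}
y'=Ay+f(y)-n\chi\,(y-s_*).
\end{equation}
The constants $R$ and $-R$ are a supersolution and a subsolution. By comparison, the solutions started from $\pm R$ are bounded and monotone in time, and they enclose every solution $y^x$ with initial datum $|x|\le R$. By parabolic smoothing they converge uniformly, as $t\to\infty$, to stationary solutions $\phi_n^\pm\in H^2\cap H^1_0$ bounded by $R$.

Fix $\phi_0\in H^1_0$ equal to $s_*$ on $[a',b']$. Testing the stationary equation with $\phi^\pm_n-\phi_0$ gives
\[
\frac12\int_0^1|(\phi^\pm_n)'|^2d\xi+n\int_{a'}^{b'}(\phi^\pm_n-s_*)^2d\xi\le C_R .
\]
So the sequences $\phi_n^\pm$ are relatively compact in $E$, and their limit points solve (\ref{profile}). Both therefore converge to the unique solution $x_*$ of (\ref{profile}), which does not depend on $R$. Given $\eps>0$, we can choose $n$ and then $T$ so that $|y^x_T-x_*|<\eps/2$ for all $|x|\le R$.

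Put $h^x=-n\chi(y^x-s_*)$. This function is deterministic, is bounded by $2nR$, and satisfies $Gh^x=h^x$. The function $\varrho=X^{x,h^x}-W^A-y^x$ vanishes at time $0$ and solves
\[
\varrho'=A\varrho+c\varrho+f(y^x+W^A)-f(y^x),\qquad c\le\kappa .
\]
Hence there is $\eps'>0$, independent of $|x|\le R$, such that $|X^{x,h^x}_T-x_*|<\eps$ on the event $\{N\le\eps'\}$. This event has probability $p>0$, because $W^A$ is centred Gaussian. By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
\P(|X^x_T-x_*|<\eps)\ge p^2\exp(-4n^2R^2T),\qquad|x|\le R.\qedhere
\]
\end{proof}

For example, let $U=\{u\in L^2(0,1):|u|\le u_{\max}\text{ a.e.}\}$, $R(x,u)=u$ and
\[
L(x,u)=\int_0^1l(x(\xi))\,\mathfrak m(d\xi)+\frac12\int_0^1u(\xi)^2d\xi ,
\]
where $\mathfrak m$ is a finite measure and $l\in C^1(\R)$ has a derivative of polynomial growth. By Remark \ref{quadratic}, an optimal ergodic feedback exists, and the expansion in Theorem \ref{control}(iii) holds with an exponentially small error. There is no restriction on $\kappa$, $b-a$ or $u_{\max}$.

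\section{Application to the Navier--Stokes equation}

Let $E$ be the space of mean zero functions in $L^2(\mathbb T^2)$, where $\mathbb T^2=(\R/2\pi\mathbb Z)^2$, and let $|\cdot|_s$ denote the $H^s$ norm. For $\nu>0$ consider the vorticity equation
\begin{equation}\label{ns}
dX=\big(\nu\Delta X-B(X,X)\big)dt+G(u_t\,dt+dW_t),\qquad B(x,y)=(\mathcal Kx)\cdot\nabla y,
\end{equation}
where $\mathcal K$ is the Biot--Savart operator. We take $A=\nu\Delta$, $\Xi=\R^4$ and
\[
Gh=h_1\sin\xi_1+h_2\cos\xi_1+h_3\sin(\xi_1+\xi_2)+h_4\cos(\xi_1+\xi_2).
\]
The equation is well posed pathwise, which gives the flow property. We use two known results for $u=0$. First, by \cite[Lemma 4.10]{HM06}, there is $\eta_0>0$ such that for $0<\eta\le\eta_0$ and $t\le T$
\begin{equation}\label{nsmom}
\E e^{\eta|X^x_t|^2}\le C_T\exp(\eta e^{-\nu t}|x|^2),\qquad\E\exp\Big(\eta\nu\int_0^T|X^x_s|_1^2ds\Big)\le C_Te^{\eta|x|^2}.
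\end{equation}
Second, let $q^x_t(e,h)$ solve the linearized equation
\[
q'=Aq-B(X^x,q)-B(q,X^x)+Gh,\qquad q_0=e .
\]
Mattingly and Pardoux \cite[Section 3]{MP} prove that, for each $x\in E$ and $t>0$, the Malliavin covariance operator of $X^x_t$ is a.s.\ injective on $E$. Equivalently, the bounded operator $h\mapsto q^x_t(0,h)$ a.s.\ has dense range.

\begin{theorem}
For every $\nu>0$, equation (\ref{ns}) with $u=0$ satisfies Hypothesis \ref{H1} and condition (B). Hence Theorems \ref{existence}, \ref{uniqueness}, \ref{largetime} and \ref{control} apply to it.
\end{theorem}

\begin{proof}
\emph{Moments.} By (\ref{nsmom}), (\ref{mom}) holds with $V(x)=e^{\alpha|x|^2}$, $\alpha=\eta_0/8$ and $r(t)=e^{-\nu t}$. The difference $\varrho=X^{y,h}-X^x$ solves
\begin{equation}\label{nsdiff}
\varrho'=A\varrho-B(X^{y,h},\varrho)-B(\varrho,X^x)+Gh .
\end{equation}
We have $\langle B(X^{y,h},\varrho),\varrho\rangle=0$. Since $\|\mathcal K\varrho\|_\infty\le C|\varrho|_{1/2}$, for every $\eps>0$
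\[
|\langle B(\varrho,X^x),\varrho\rangle|\le C|\varrho|_1^{1/2}|\varrho|^{3/2}|X^x|_1\le\nu|\varrho|_1^2+(\eps|X^x|_1^2+C_\eps)|\varrho|^2 .
\]
Gronwall's lemma yields
\begin{equation}\label{nsgron}
\sup_{t\le T}|\varrho_t|\le C_{T,\eps}\big(|x-y|+\|h\|_{L^2(0,T;\Xi)}\big)\exp\Big(\eps\int_0^T|X^x_s|_1^2ds\Big).
\end{equation}
Taking $\eps=\alpha\nu/8$ and using (\ref{nsmom}) gives (\ref{lip}).

\emph{The estimate (\ref{intro-grad}).} We have $B(x,y)=\operatorname{div}(y\,\mathcal Kx)$, $H^1\subset L^8$ and $L^{8/5}\subset H^{-1/4}$. Hence $|B(x,y)|_{-5/4}\le C|x||y|$, and
\begin{equation}\label{smooth}
|e^{tA}B(x,y)|_{1/4}\le Ct^{-3/4}|x||y| .
\end{equation}
Fix $\omega$. By (\ref{nsgron}) with $x=0$, solutions with bounded data are uniformly bounded on $[0,1]$. The mild form of (\ref{nsdiff}), together with (\ref{smooth}) and the singular Gronwall lemma, then bounds the difference quotients in Proposition \ref{criterion} uniformly in $n$. Using (\ref{smooth}) once more, we see that the quotients in condition 1 and the variables $X^{x_n}_t-W^A_t$ are bounded in $H^{1/4}$. This proves condition 1.

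In condition 2, both solutions converge uniformly to $X^x$ by (\ref{nsgron}). The singular Gronwall lemma then shows that the quotients converge pathwise to $q^x_t(e,h)$. They are bounded in $L^4(\Omega;E)$ by (\ref{nsgron}) and (\ref{nsmom}), so they converge in $L^2(\Omega;E)$. Condition 3 holds for any dense sequence $(h_j)$, by the theorem of Mattingly and Pardoux.

\emph{Accessibility.} Let $|x|\le R$, and let $y^x$ solve the equation without noise, so that $|y^x_t|\le e^{-\nu t}R$. Choose $T$ with $e^{-\nu T}R<\eps/2$. By (\ref{smooth}), the difference $\varrho=X^x-y^x$ satisfies
\[
|\varrho_t|\le|W^A_t|+C\int_0^t(t-s)^{-3/4}(2R+|\varrho_s|)\,|\varrho_s|\,ds .
\]
Up to the first time at which $|\varrho|=1$, this gives $|\varrho_t|\le C_{R,T}\sup_{s\le T}|W^A_s|$. The supremum is arbitrarily small with positive probability. So on an event of positive probability, which does not depend on $x$, we have $|X^x_T|<\eps$. Thus $0$ is accessible.
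\end{proof}

In particular, consider minimizing the long run average of the enstrophy plus the control energy, $|X_t|^2+|u_t|^2/2$, over controls with values in a closed ball of $\R^4$. The optimal value is independent of the initial vorticity and is attained by a feedback. The finite horizon value equals $\lambda T+v(x)+c+O(e^{-\mu T})$.

\end{document}
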